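# Multiplicative positivity for the modified mirabolic quantum $\mathfrak{sl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Ma and Zhang constructed a canonical basis of the modified mirabolic quantum $\mathfrak{sl}_n$ and proved that it is positive for the action and coaction of the ordinary quantum group. We treat the full multiplication. Their basis splits into $n+1$ levels, and we determine exactly which pairs of levels multiply positively. Positivity fails for every $n\ge2$. However, multiplying each basis element by a central idempotent gives a basis that is positive for the full multiplication and has the same module and comodule structure constants. This basis descends to every mirabolic $q$-Schur algebra. The idempotents come from an integral isomorphism of the mirabolic quantum group with a product of matrix algebras over the ordinary one.

## 1. Introduction

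Fix $n\ge 2$, and put $\mathcal A=\mathbb Z[v^{\pm1}]$ and $\Bbbk=\mathbb Q(v)$. A Laurent polynomial is *positive* if it lies in $\mathbb N[v^{\pm1}]$. Given a basis, we write $x\le y$ if $y-x$ has positive coefficients.

Let $U=U_v(\mathfrak{sl}_n)$. The mirabolic quantum group $MU$ [Ro, FZM, GR1] is generated by $U$ and an idempotent $L$. The element $L$ commutes with all $K_i$, and with $E_i,F_i$ for $i\ge2$. The remaining relations are
$$
\begin{gathered}
LE_1L=LE_1,\qquad LF_1L=F_1L,\\
[2]E_1LE_1=v^{-1}E_1^2L+vLE_1^2,\qquad [2]F_1LF_1=v^{-1}LF_1^2+vF_1^2L .
\end{gathered}
$$
It is a comodule algebra under $\rho:MU\to U\otimes MU$ [GR1], where
$$\rho(E_i)=1\otimes E_i+E_i\otimes K_i,\quad \rho(F_i)=K_i^{-1}\otimes F_i+F_i\otimes1,\quad \rho(K_i)=K_i\otimes K_i,\quad \rho(L)=1\otimes L.$$
Let $\mathbf M$ be the integral modified form. It is generated over $\mathcal A$ by the $E_i^{(a)}1_\lambda$, $F_i^{(a)}1_\lambda$ and $L1_\lambda$, for $\lambda\in\mathbb Z^n/\mathbb Z(1,\dots,1)$. It contains Lusztig's integral modified form $\mathbf U$ of $U$. There are homomorphisms $\phi_d:\mathbf M\to\mathbf{MS}_d$ to the mirabolic $q$-Schur algebras, extending the maps $\mathbf U\to\mathbf S_d$ to the $q$-Schur algebras.

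### Previous results

Fan, Ma and Zhang [FMZ] constructed a canonical basis $\mathbf B$ of $\mathbf M$ from intersection cohomology. It splits as $\mathbf B_0\sqcup\dots\sqcup\mathbf B_n$ according to their statistic $\vartheta$, which we call the *level*. The part $\mathbf B_0$ is Lusztig's canonical basis of $\mathbf U$. Write
$$bb'=\sum_{b''\in\mathbf B}c_{b,b'}^{b''}\,b''.$$
Their main theorems [FMZ, Theorems 5.1.2 and 5.2.4] say that $c_{b,b'}^{b''}$ is positive when $b\in\mathbf B_0$, and that $\rho$ has positive structure constants. General products are not treated there, because mirabolic convolution is not proper and the decomposition theorem does not apply.

Let $W_r$ be the free $\mathcal A$-module on vectors $u_I$, for $I\subset\{1,\dots,n\}$ with $|I|=r$. It carries the following action.

- The weight $\epsilon_I$ of $u_I$ is the indicator vector of $I$.
- $E_i$ replaces $i+1$ by $i$, and $F_i$ replaces $i$ by $i+1$. The result is zero when this is impossible.
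- $Lu_I=u_I$ if $1\notin I$, and $Lu_I=0$ otherwise.

Goyal and Rosso [GR1] proved that finite-dimensional $MU$-modules are semisimple. The simple ones of type $\mathbf 1$ are the $V(\nu)\otimes W_r$, with $V(\nu)$ a simple $U$-module. For the finite-dimensional mirabolic Hecke algebra, a decomposition into matrix algebras over Hecke algebras is given in [CLWY, FLMZ].

### New results

Put $R=\prod_{r=0}^n\operatorname{End}_{\mathcal A}(W_r)$. Let $\pi:MU\to R_\Bbbk$ be the action, and put $\Psi=(1\otimes\pi)\rho$.

**Theorem 1.** The map $\Psi:MU\to U\otimes R_\Bbbk$ is an isomorphism. It induces isomorphisms of $\mathcal A$-algebras
$$\mathbf M\cong\prod_{r=0}^n\operatorname{Mat}_{\binom nr}(\mathbf U),\qquad \mathbf{MS}_d\cong\prod_{r=0}^{\min(n,d)}\operatorname{Mat}_{\binom nr}(\mathbf S_{d-r}).$$

This implies the classification and semisimplicity theorems of [GR1]. The integral statements remain valid under every specialization of $v$, including roots of unity.

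**Theorem 2.** Fix $h,k$, and let $b$ and $b'$ range over $\mathbf B_h$ and $\mathbf B_k$.

(a) $c_{b,b'}^{b''}=0$ if $b''$ has level less than $\max(h,k)$.

(b) The constants with $b''$ of level $\max(h,k)$ are all positive if and only if $h=k$ or $\{h,k\}\cap\{0,n\}\neq\emptyset$.

(c) The constants with $b''$ arbitrary are all positive if and only if $\{h,k\}\cap\{0,n\}\ne\emptyset$.

Let $z_h\in MU$ be the central idempotent with $\Psi(z_h)=1\otimes\mathrm{id}_{W_{n-h}}$. For $b\in\mathbf B_h$ put $b^+=z_hb$.

**Theorem 3.** The set $\mathbf B^+=\{b^+: b\in \mathbf B\}$ is an $\mathcal A$-basis of $\mathbf M$ with the following properties.

(a) All structure constants of multiplication are positive.

(b) The map $b\mapsto b^+$ is an automorphism of $\mathbf M$ as a $\mathbf U$-bimodule and as a $\mathbf U$-comodule. Hence $\mathbf B^+$ has the same positive module and comodule constants as $\mathbf B$.

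(c) For every $d$, the nonzero $\phi_d(b^+)$ are distinct and form an $\mathcal A$-basis of $\mathbf{MS}_d$. Its structure constants are positive.

Parts (a) and (b) also hold if one keeps $b^+=b$ in level $0$. Thus Lusztig's basis extends to a basis of $\mathbf M$ with these two properties.

Theorem 1 alone gives a basis with positive multiplication, namely $\mathbf B_0$ tensored with matrix units. That basis differs from $\mathbf B^+$ and gives no information about $\mathbf B$. The main work is the case $h=k$ of Theorem 2(b). We show that, for large $d$, impurity of the convolution is confined to perverse degrees far below those that compute these constants.

## 2. The structure of the algebra

We use the right adjoint action $c\triangleleft u=S(u_{(1)})\,c\,u_{(2)}$ of $U$ on $MU$ and on $R_\Bbbk$. Explicitly,
$$c\triangleleft E_i=cE_i-E_iK_i^{-1}cK_i,\qquad c\triangleleft F_i=K_i(cF_i-F_ic).$$
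Let $T\subset MU$ be the unital subalgebra generated by $L\triangleleft U$. It is stable under $\triangleleft$.

As in the usual theory of Hopf modules, the identity $cu=u_{(1)}(c\triangleleft u_{(2)})$ gives $MU=UT$. The condition $\rho(c)=1\otimes c$ is preserved by products and by $\triangleleft$, so it holds on $T$. We denote matrix units by $e_{IJ}$.

**Step 1: $\dim T\le\sum_m\binom nm^2=\dim R_\Bbbk$.**

The defining relations say that $L$ is fixed by $\triangleleft K_i$ and is killed by $\triangleleft E_1^2$, $\triangleleft F_1^2$, and $\triangleleft E_i,\triangleleft F_i$ for $i\geq 2$. These conditions present the tensor product of the vector representation with its dual [Lu, §23.3]. So there is a $U$-linear surjection
$$N=\operatorname{End}(W_1)_\Bbbk\to L\triangleleft U,\qquad e_{11}\mapsto L.$$
The remaining relations read
$$L\cdot L=L,\qquad L\,(L\triangleleft E_1)=0,\qquad (L\triangleleft F_1)\,L=0.$$
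Filter $T$ by degree in $N$. Then $\operatorname{gr}T$ is a quotient of the quadratic algebra on $N$ whose relations are the $U$-submodule generated by these three leading terms.

At $v=1$ the leading terms become $e_{11}\otimes e_{11}$, $e_{11}\otimes e_{12}$ and $-e_{21}\otimes e_{11}$ in
$$N\otimes N=(\mathrm{Sym}^2\oplus\Lambda^2)\otimes(\mathrm{Sym}^2\oplus\Lambda^2)^*.$$
A highest weight vector tensored with a lowest weight vector generates the tensor product of two simple modules. So the first vector generates $\mathrm{Sym}^2\otimes \mathrm{Sym}^{2*}$. Modulo this summand, the other two generate $\mathrm{Sym}^2\otimes\Lambda^{2*}$ and $\Lambda^2\otimes \mathrm{Sym}^{2*}$.

The quadratic algebra at $v=1$ therefore has degree $m$ part $\Lambda^m\otimes\Lambda^{m*}$. The rank of the relations can only drop under specialization, so the bound follows.

**Step 2: $\pi|_T$ is bijective.**

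Let $T_{\mathcal A}$ be the smallest unital $\mathcal A$-subalgebra that contains $L$ and is stable under all $\triangleleft E_i$ and $\triangleleft F_i$. Let $\theta_i\in R$ project onto the span of the $u_I$ with $i\in I$. Then
$$\theta_1=1-\pi(L),\quad \theta_i\triangleleft E_i=\pi(E_i),\quad\theta_i\triangleleft F_i=-v^{-1}\pi(F_i),\quad \theta_{i+1}=\theta_i-\pi(E_iF_i-F_iE_i).$$
So $\pi(T_{\mathcal A})$ contains all $\theta_i$, $\pi(E_i)$ and $\pi(F_i)$. These generate $R$, hence $\pi(T_{\mathcal A})=R$. Step 1 now gives bijectivity.

**Step 3: $\Psi$ is bijective.**

Identify $T$ with $R_\Bbbk$. The composite $U\otimes T\twoheadrightarrow MU\to U\otimes R_\Bbbk$ is
$$u\otimes c\mapsto u_{(1)}\otimes\pi(u_{(2)})c.$$
It has inverse $u\otimes c\mapsto u_{(1)}\otimes\pi(Su_{(2)})c$. So $\Psi$ is bijective.

On modified forms, $\Psi(1_\lambda)=\sum_I1_{\lambda-\epsilon_I}\otimes e_{II}$. Both the composite and its inverse preserve integral forms, and $\mathbf UT_{\mathcal A}\subset\mathbf M$. Also $\Psi$ sends the generators of $\mathbf M$ into $\mathbf U\otimes R$. Hence $\mathbf M=\mathbf UT_{\mathcal A}\cong\mathbf U\otimes R$.

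This proves Theorem 1 except for the statement on $\mathbf{MS}_d$, which is proved in §3.2.

For $0\le h\le n$, let $L_h\in T_{\mathcal A}$ be the projection onto the span of the $u_I$ with $I\cap\{1,\dots,h\}=\emptyset$. Thus $L_0=1$, $L_1=L$ and $L_n=z_n$. Put $\mathbf M_h=\mathbf UL_h\mathbf U$.

**Lemma 4.** We have $\sum_{l\ge h}\mathbf M_l=\bigoplus_{l\ge h}z_l\mathbf M$. In particular this is a two-sided ideal. For $0<h<n$,
$$L_hF_hE_hL_h=F_hL_hE_h+v^{-1}K_h^{-1}(L_h-L_{h+1}).\tag{1}$$

*Proof.* We have $z_lL_h=0$ for $l<h$. By descending induction it suffices to show $z_h\mathbf M_h=z_h\mathbf M$.

Consider the set of $c\in z_hT_{\mathcal A}=\operatorname{End}(W_{n-h})$ with $\mathbf Uc\subset z_h\mathbf M_h$. It is stable under $\triangleleft E_i$ and $\triangleleft F_i$. It contains $z_hL_h=e_{I_0I_0}$, where $I_0=\{h+1,\dots,n\}$ labels the lowest weight vector. Applying the $\triangleleft F_i$ gives all $e_{I_0J}$.

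Next, $e_{IJ}\triangleleft E_i$ is a unit multiple of $\pi(E_i)e_{IJ}$ plus an element of row $I$. So all rows are obtained by induction, which proves the first assertion.

For (1), applying $\Psi$ shows that $L_hE_hL_h=L_hE_h$, that $L_hF_hL_h=F_hL_h$, and that
$$\Psi\big(L_hF_h(1-L_h)E_hL_h\big)=K_h^{-1}\otimes\pi(L_h-L_{h+1}).$$
Finally, $K_h$ acts by $v^{-1}$ on the image of $\pi(L_h-L_{h+1})$. ∎

## 3. Geometry and the basis $\mathbf B$

### 3.1. Functions and sheaves

Let $V=\mathbb F_q^d$, and let $X=\bigsqcup X_\lambda$ be the variety of $n$-step flags in $V$. The algebra $\mathbf{MS}_d$ is the generic algebra, with $v^2=q$, of $GL(V)$-invariant functions on $X\times X\times V$. Its product is
$$(fg)(P,Q,w)=\sum_{H,w'}f(P,H,w')\,g(H,Q,w-w').$$

For a subspace $W\subset V$ put $\mu_W=\mathbb 1_W/|W|$. The homomorphism $\phi_d$ is as follows [FZM, GR2].

- $1_\lambda E_i$ maps to $v^{1-\lambda_i}$ times the indicator of the set where $P\in X_\lambda$, $w=0$, $Q_i\subset P_i$ has codimension one, and the other steps agree.
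- $1_\lambda F_i$ maps similarly, with factor $v^{1-\lambda_{i+1}}$ and with $P_i\subset Q_i$.
- $L$ maps to $\delta_{P,Q}\,\mu_{P_1}(w)$.

More generally, $\phi_d(L_h)=\delta_{P,Q}\,\mu_{P_h}(w)$. This follows from (1) by induction. Indeed, the functions of $L_hF_hE_hL_h$ and $F_hL_hE_h$ agree when $P\neq Q$. When $P=Q\in X_\lambda$, their difference is
$$v^{1-\lambda_h-\lambda_{h+1}}\sum_{W}(\mu_{P_h}-\mu_W)=v^{\lambda_{h+1}-\lambda_h-1}(\mu_{P_h}-\mu_{P_{h+1}}),$$
where $W/P_h$ runs over the lines in $P_{h+1}/P_h$.

Orbits $\mathcal O_\beta$ are indexed by decorated matrices $\beta=(A,\Delta)$ [MWZ]. Here $A$ is the relative position of $(P,Q)$, and $\Delta$ is an antichain of positions at which $A$ is nonzero. Let $Y\subset\{1,\dots,n\}^2$ be the order ideal generated by $\Delta$. Then $\mathcal O_\beta$ is open and dense in the vector bundle over $\mathcal O_A$ with fibre $\sum_{(i,j)\in Y}P_i\cap Q_j$. The level is
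$$\vartheta(\beta)=\#\{i:(i,i)\in Y\}.$$

Write $(A',\Delta')<(A,\Delta)$ if $A'<A$ in the order of [BLM], or if $A'=A$ and $Y'\subsetneq Y$. This refines the closure order. It descends to classes modulo $A\mapsto A+\mathrm{Id}$, and each class has finitely many predecessors.

We use mixed $\overline{\mathbb Q}_\ell$-complexes and write their convolution by juxtaposition. Put $\langle1\rangle=[1](\tfrac12)$. Over $\mathbb F_{q^e}$ we evaluate at $v=-q^{e/2}$, so $\langle1\rangle$ multiplies trace functions by $v^{-1}$.

For $\mathcal O_\beta\subset X_\lambda\times X\times V$, put $d_\beta=\dim\mathcal O_\beta-\dim X_\lambda$ and $[\beta]=v^{-d_\beta}\mathbb 1_{\mathcal O_\beta}$. Let $\mathcal C_\beta$ be the intersection complex extending $\overline{\mathbb Q}_\ell\langle d_\beta\rangle$. On each component we shift the perverse t-structure so that the $\mathcal C_\beta$ lie in degree $0$. We write $\mathcal H^j$ for its cohomology.

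Stabilizers are connected, so all simple constituents below are twists of the $\mathcal C_\beta$. We use the following standard facts.

**(S1)** The trace function of $\mathcal C_\beta$ is the canonical basis element
$$C_\beta\in[\beta]+\sum_{\gamma<\beta}v^{-1}\mathbb Z[v^{-1}]\,[\gamma].$$
See [T, §4]. The case of partial flags follows by smooth pullback.

**(S2)** Convolution preserves weights $\le0$. It preserves purity of equivariant complexes if one factor is supported on $w=0$, since then the pushforward is proper [BBD, §5].

**(S3)** Let $K$ be pure of weight $0$, with trace functions given by $f\in\mathbf{MS}_d$. Then $K$ is an iterated extension of complexes $\mathcal C_\beta\langle-j\rangle$, through triangles that split over $\overline{\mathbb F}_q$. The multiplicity of $\mathcal C_\beta\langle-j\rangle$ is the coefficient of $v^jC_\beta$ in $f$. This follows from [BBD, 5.3.8, 5.4.5] by comparing traces over all $\mathbb F_{q^e}$.

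### 3.2. Monomials

Fix the residue of $d$ modulo $n$, and work in the corresponding direct factor of $\mathbf M$. Put $p=\lfloor d/n\rfloor$. We represent weights and classes of decorated matrices by their representatives of size $d$. The integer
$$s_h(\lambda)=\lambda_1+\dots+\lambda_h-hp$$
does not depend on $d$.

A *normalized monomial of level $h$* is an element $m=v^{s_h(\nu)}x\,1_\nu L_h\,y$, where $x,y$ are products of divided powers.

Consider the variety of chains of flags prescribed by $xy$, together with a vector in the $h$-th step of the flag between $x$ and $y$. It is smooth and irreducible, and it is proper over $X\times X\times V$. The function $v^{hp}\phi_d(m)$ comes from the pushforward of its constant sheaf, in the self-dual normalization. By (S3) and Verdier duality, its coefficients in the $C_\gamma$ are positive and invariant under $v\mapsto v^{-1}$. As $d$ varies, only finitely many classes $\gamma$ occur, because the off-diagonal entries are bounded.

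The next lemma is a variant of the monomial construction in [FMZ].

**Lemma 5.** For $\beta$ of level $h$ there is a normalized monomial $m_\beta$ of level $h$, depending only on the class of $\beta$, such that
$$v^{hp}\phi_d(m_\beta)\in C_\beta+\sum_{\gamma<\beta}\mathcal A\,C_\gamma .$$

*Proof.* Put $\tilde Y=Y\cup\{(i,j)\in\mathbb Z^2:\min(i,j)\le0\}$ and
$$g(i,j)=h+\min\{t\in\mathbb Z:(i-t,j-t)\in\tilde Y\}.$$
The function $g$ is weakly increasing in each variable. It satisfies $g(i+1,j+1)=g(i,j)+1$ and $g(i,i)=i$. On $\{1,\dots,n\}^2$ we have $g\le h$ exactly on $Y$.

For $(P,Q)\in\mathcal O_A$ choose an adapted decomposition $V=\bigoplus V_{ij}$. Define a flag $H$ by $H_s=\bigoplus_{g(i,j)\le s}V_{ij}$. The Lie algebras of the stabilizers satisfy
$$\mathfrak g_P\cap\mathfrak g_Q\subset\mathfrak g_H,\qquad \mathfrak g_H=(\mathfrak g_H\cap\mathfrak g_P)+(\mathfrak g_H\cap\mathfrak g_Q).$$
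The inclusion holds by monotonicity of $g$. The equality holds because $i>i'$ and $j>j'$ imply $g(i,j)>g(i',j')$.

Let $A_1,A_2$ be the relative positions of $(P,H)$ and $(H,Q)$. The equality shows that the orbit of $(P,H,Q)$ is open in $\mathcal O_{A_1}\times_X\mathcal O_{A_2}$. The inclusion shows that this orbit maps isomorphically onto $\mathcal O_A$.

Take for $x,y$ the monomials of [BLM, Proposition 3.9], whose chain varieties resolve $\overline{\mathcal O}_{A_1}$ and $\overline{\mathcal O}_{A_2}$. The variety attached to $xL_hy$ then resolves $\overline{\mathcal O}_\beta$. Since $g(i,i)=i$, adding $\mathrm{Id}$ to $A$ adds $\mathrm{Id}$ to $A_1$ and $A_2$. This leaves $x,y$ unchanged. ∎

In particular $\phi_d$ is surjective over $\mathcal A$. By the main theorem of [GR2], the simple modules of the semisimple algebra $(\mathbf{MS}_d)_\Bbbk$ are the $V(\nu)\otimes W_r$, where $\nu$ is a partition of $d-r$ with at most $n$ parts.

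Put $J_e=\ker(\mathbf U\to\mathbf S_e)$, and $J_e=\mathbf U$ for $e<0$. Then
$$\Psi(\ker\phi_d)=\bigoplus_rJ_{d-r}\otimes\operatorname{End}(W_r).\tag{2}$$
This completes the proof of Theorem 1. It also shows that an element killed by $\phi_d$ for all large $d$ is zero.

### 3.3. The stable basis

For $f\in1_\lambda\mathbf{MS}_d1_\lambda$ put $\tau(f)=f(P,P,0)$, where $P\in X_\lambda$. Interchanging the two flags gives an anti-automorphism $t$. It fixes $1_\lambda$ and $L_h$, and
$$E_i^t=v^{-1}K_i^{-1}F_i,\qquad F_i^t=vE_iK_i.\tag{3}$$
These formulas do not involve $d$. So $t$ lifts to $\mathbf M$ and preserves each $\mathbf M_h$.

On $1_\lambda\mathbf{MS}_d1_\mu$ define
$$(f,g)=\tau(fg^t)=\sum_{Q,w}f(P,Q,w)g(P,Q,w).$$
The fibre of $\mathcal O_\beta$ over $P$ is irreducible, so its point count is a monic polynomial in $q$ of degree $d_\beta$. Hence (S1) gives
$$(C_\beta,C_\gamma)\in\delta_{\beta\gamma}+v^{-1}\mathbb Z[v^{-1}].\tag{4}$$

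For $u\in\mathbf U$, stabilization [BLM, Proposition 4.2] expresses $\tau\phi_d(u)$, for large $d$, as a fixed polynomial in $v^{-p}$ over $\Bbbk$. So it converges in $\mathbb Q((v^{-1}))$. For $x,y\in\mathbf U$, evaluation at $w=0$ gives
$$\tau\phi_d(x1_\nu L_ly)=v^{-2lp-2s_l(\nu)}\,\tau\phi_d(x1_\nu y).\tag{5}$$
Thus $\tau_h(m)=\lim_{p\to\infty}v^{2hp}\tau\phi_d(m)$ exists on $\sum_{l\ge h}\mathbf M_l$, and it vanishes on $\sum_{l>h}\mathbf M_l$. By Lemma 4, for $m\in\mathbf M_h$ and $m'\in\mathbf M_k$,
$$\big(v^{hp}\phi_dm,\;v^{kp}\phi_dm'\big)\longrightarrow\delta_{hk}\,\tau_h(mm'^t).\tag{6}$$

The basis in the next proposition is that of [FMZ, §4.3]. We include a proof, by the method of [Mc, LW], to obtain the precise form needed below.

**Proposition 6.** For each class $\beta$ of level $h$ there is a unique $b_\beta\in\mathbf M$ with $\phi_d(b_\beta)=v^{-hp}C_\beta$ for $d\gg0$. The set $\mathbf B_h$ of these elements is an $\mathcal A$-basis of $\mathbf M_h$, and $\mathbf M=\bigoplus_h\mathbf M_h$. Normalized monomials have positive, bar-invariant coefficients in this basis, and $b_\beta\le m_\beta$.

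*Proof.* Let $\Gamma$ be a finite set of classes for which $b_\gamma\in\mathbf M_{\vartheta(\gamma)}$ has been constructed. Suppose a normalized monomial $m$ of level $h$ satisfies
$$v^{hp}\phi_d(m)=\varepsilon C_\beta+\sum_{\gamma\in\Gamma}\omega_\gamma(d)C_\gamma,$$
with $\varepsilon\in\{0,1\}$ and $\beta\notin\Gamma$.

Let $G$ be the Gram matrix of the $C_\gamma$, and let $a$ be the vector with entries $(v^{hp}\phi_dm,C_\gamma)$. By (4),
$$\omega(d)\equiv aG^{-1}\pmod{v^{-1}\mathbb Z[[v^{-1}]]}.$$
By (6), $aG^{-1}$ converges, and its limit is supported in level $h$. The $\omega_\gamma(d)$ are bar-invariant. So they are eventually constant, and eventually zero outside level $h$.

Apply this to $m_\beta$, by induction on $\beta$. It constructs $b_\beta=m_\beta-\sum\omega_\gamma b_\gamma\in\mathbf M_h$. Then apply it with $\varepsilon=0$ to any normalized monomial. This shows that $\mathbf B_h$ spans $\mathbf M_h$. Uniqueness follows from (2), and linear independence follows from that of the $C_\beta$. ∎

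Theorem 2(a) follows from Proposition 6 and Lemma 4.

## 4. Positivity in equal levels

Fix $0<h<n$. Let $\mathcal E_i,\mathcal F_i,\mathcal L_k$ be the shifted constant sheaves, pure of weight $0$, whose functions are $\phi_d(E_i),\phi_d(F_i),\phi_d(L_k)$. Put $\mathcal L=\mathcal L_h$.

A *word* is a convolution of these complexes with a fixed weight class at one end. We regard it as a family indexed by $d\gg0$.

**Lemma 7.**

(a) Convolution with $\mathcal L_k$, on either side, is right t-exact.

(b) $\mathcal L$ commutes with $\mathcal E_i$ and $\mathcal F_i$ for $i\ne h$. For all $i$,
$$\mathcal L\mathcal L\cong\mathcal L,\qquad \mathcal L\mathcal E_i\mathcal L\cong\mathcal L\mathcal E_i,\qquad\mathcal L\mathcal F_i\mathcal L\cong\mathcal F_i\mathcal L.$$

(c) In weight $\lambda$, put $a=\lambda_h-\lambda_{h+1}+1$. There are distinguished triangles
$$\mathcal N\langle a\rangle\to\mathcal L\mathcal F_h\mathcal E_h\mathcal L\to\mathcal F_h\mathcal L\mathcal E_h\to,\qquad \mathcal L_{h+1}[-1]\to\mathcal N\to\mathcal L\to.$$

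*Proof.* Apply the Fourier–Deligne transform along $V$, without its usual shift. It is an equivalence and is t-exact up to a shift. It turns our convolution into convolution in the flags with $\xi\in V^*$ held fixed [La, §§1.2–1.3]. The function version of this transform is used in [FLMZ].

The transforms of $\mathcal E_i$ and $\mathcal F_i$ are constant in $\xi$. The transform of $\mathcal L_k$ is the constant sheaf on $\{P=Q,\ \xi|_{P_k}=0\}$. So convolution with $\mathcal L_k$ becomes $i_*i^*$ for a closed embedding $i$. This proves (a).

In each isomorphism of (b), the two sides impose the same conditions on $\xi$ along the same chain of flags.

For (c), the transform of $\mathcal L\mathcal F_h\mathcal E_h\mathcal L$ is the pushforward of $\overline{\mathbb Q}_\ell\langle\lambda_h+\lambda_{h+1}-1\rangle$ from the variety of tuples $(P,H,Q,\xi)$. Here $P_h$ and $Q_h$ are hyperplanes in $H_h$, the other steps agree, and $\xi$ kills $P_h+Q_h$.

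The closed subset where $\xi|_{H_h}=0$ gives $\mathcal F_h\mathcal L\mathcal E_h$. On its complement $P=Q$. This complement is an affine space bundle of rank $\lambda_{h+1}-1$ over
$$\{P=Q,\ \xi|_{P_h}=0,\ \xi|_{P_{h+1}}\neq0\}.$$
Let $\mathcal N$ correspond to the constant sheaf on this last set, extended by zero. Both triangles then come from open–closed decompositions. ∎

**Lemma 8.** A word containing $\mathcal L_{h+1}$ lies in degrees at most $-(h+1)p+O(1)$.

*Proof.* The complex $\mathcal L_{h+1}$ lies in degree $-\dim P_{h+1}=-(h+1)p+O(1)$. Add the other letters one at a time. At each stage the constituents belong to a fixed finite set of classes, since the relative positions have bounded off-diagonal entries.

A letter $\mathcal L_k$ does not raise the degree bound, by Lemma 7(a).

For $\beta$ of level $k$, the complex $\mathcal E_i\mathcal C_\beta$ is pure, with function $v^{kp}\phi_d(E_ib_\beta)$. Since $E_ib_\beta\in\mathbf M_k$, its coefficients in the $C_\gamma$ are independent of $d\gg0$. By (S3), $\mathcal E_i\mathcal C_\beta$ lies in degrees bounded independently of $d$. So a letter $\mathcal E_i$ raises the bound by $O(1)$. The same holds for $\mathcal F_i$, and for letters added on the right. ∎

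Call a family $(K_d)$ *good* if there is a constant $c$ such that, for $d\gg0$,
$$\mathcal H^j(K_d)\text{ is pure of weight }j\quad\text{for all }j>-(h+1)p+c.$$
Good families are closed under extensions and under fixed shifts $\langle a\rangle$. Pure families of weight $0$ are good. By Lemma 8, so is any fixed shift or twist of a word containing $\mathcal L_{h+1}$.

**Lemma 9.** Let $K,K'$ be pure families of weight $0$, with functions $f\le f'$ in the basis $\{C_\beta\}$. If $K_1K'K_2$ is good, then so is $K_1KK_2$.

*Proof.* The triangles in (S3) remain geometrically split after convolution. Their long exact sequences of perverse cohomology therefore break into short exact sequences. So the constituents of $\mathcal H^j(K_1KK_2)$ are exactly those of the $\mathcal H^j(K_1\mathcal C_\beta\langle-a\rangle K_2)$, for the terms $v^aC_\beta$ of $f$. The same holds for $K'$, and all terms of $f$ occur in $f'$. ∎

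**Proposition 10.** If $x,u,y$ are words in the $\mathcal E_i$ and $\mathcal F_i$, then $x\mathcal Lu\mathcal Ly$ is good.

*Proof.* The commutator relation gives
$$E_iF_j1_\lambda\le F_jE_i1_\lambda+\delta_{ij}\big[\,|\lambda_i-\lambda_{i+1}|\,\big]1_\lambda.\tag{7}$$
The same inequality holds with $E_iF_j$ and $F_jE_i$ interchanged. The quantum integer does not depend on $d$.

Put $\hat{\mathcal E}_i=\mathcal L\mathcal E_i\mathcal L$ and $\hat{\mathcal F}_i=\mathcal L\mathcal F_i\mathcal L$. We first show that $x\mathcal L\hat uy$ is good for every word $\hat u$ in these letters. We use induction on the length of $\hat u$, and then on the number of pairs in which an $\hat{\mathcal E}$ precedes an $\hat{\mathcal F}$.

If there is no such pair, Lemma 7(b) gives
$$\mathcal L\hat u\cong\mathcal F_{j_1}\cdots\mathcal F_{j_s}\,\mathcal L\,\mathcal E_{i_1}\cdots\mathcal E_{i_r}.$$
Then $x\mathcal L\hat uy$ is pure by (S2).

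Otherwise $\hat u$ contains an adjacent pair $\hat{\mathcal E}_i\hat{\mathcal F}_j\cong\mathcal L\mathcal E_i\mathcal F_j\mathcal L$. By (7) and Lemma 9, it suffices to treat the two words obtained by replacing this pair with $\mathcal L$ and with $\mathcal L\mathcal F_j\mathcal E_i\mathcal L$. The first is shorter, hence good. For the second there are two cases.

- If $(i,j)\ne(h,h)$, then $\mathcal L\mathcal F_j\mathcal E_i\mathcal L\cong\hat{\mathcal F}_j\hat{\mathcal E}_i$, and induction applies.
- If $i=j=h$, Lemma 7(c) presents it as an iterated extension of $\hat{\mathcal F}_h\hat{\mathcal E}_h$, $\mathcal L\langle a\rangle$ and $\mathcal L_{h+1}\langle a\rangle[-1]$, with $a$ independent of $d$. The first two give good families by induction. The third does so by Lemma 8.

This proves the claim.

Now let $u$ be arbitrary. By the reversed form of (7) and Lemma 9, we may assume that in $u$ all the $\mathcal E$'s precede all the $\mathcal F$'s. Lemma 7(b) then gives $\mathcal Lu\mathcal L\cong\mathcal L\hat u$, where $\hat u$ is the same word in hatted letters. The claim applies. ∎

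**Proof of Theorem 2(b) for $0<h=k<n$.** Let $b_\alpha,b_\beta,b_\gamma\in\mathbf B_h$, and put
$$K=\mathcal C_\alpha\langle hp\rangle\;\mathcal C_\beta\langle hp\rangle.$$
Its function is $\phi_d(b_\alpha b_\beta)$.

By Proposition 6 and positivity of quantum factorials, $b_\alpha\le v^axL_hy$ for a fixed integer $a$ and fixed words $x,y$ in the $E_i,F_i$. The same holds for $b_\beta$. Proposition 10 and two applications of Lemma 9 show that $K$ is good. By (S2), $K$ has weights $\le0$.

The coefficient of $C_\gamma$ in the function of $K$ is $v^{-hp}c_{b_\alpha,b_\beta}^{b_\gamma}$. Let $v^j$ occur in it, with coefficient $c_j$. Then $j=-hp+O(1)$. So for large $p$, the integer $j$ exceeds the threshold $-(h+1)p+c$ in the definition of goodness.

Since $K$ has weights $\le0$, a constituent of weight $j$ can occur in $\mathcal H^i(K)$ only if $i\ge j$. Goodness then forces $i=j$.

Let $\zeta_1,\dots,\zeta_N$ be the Frobenius eigenvalues of the weight $j$ twists of $\mathcal C_\gamma$ that occur in $\mathcal H^j(K)$. Separating eigenvalues by absolute value in the traces over $\mathbb F_{q^e}$ gives
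$$(-1)^j\sum_{s=1}^N\zeta_s^{\,e}=c_j\,(-q^{e/2})^j\qquad(e\ge1).$$
By linear independence of the functions $e\mapsto\zeta^e$, we get $c_j=N\ge0$. ∎

## 5. The remaining cases of Theorem 2

**Levels $0$ and $n$.** If $h=0$ or $k=0$, positivity follows from (S2) and (S3), as in [FMZ].

An orbit of level $n$ is dense in some $\mathcal O_A\times V$. So each element of $\mathbf B_n$ is a power of $v$ times $L_nb_0$, with $b_0\in\mathbf B_0$. Since $L_n$ is central, it suffices to show that $\mathcal C_\beta\mathcal L_n$ is pure.

This complex is $\mathrm{pr}^*\mathrm{pr}_!\,\mathcal C_\beta\langle2d\rangle$, where $\mathrm{pr}$ is the projection to $X\times X$. The complex $\mathcal C_\beta$ is equivariant for scaling of $V$. So the contraction principle gives $\mathrm{pr}_!\mathcal C_\beta\cong i^!\mathcal C_\beta$, where $i$ is the zero section [Br]. The left side has weights $\le0$ and the right side has weights $\ge0$. Hence it is pure.

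**Failure for $0<h=k<n$.** The elements $1_\lambda L_hF_h$ and $E_hL_h1_\lambda$ are positive combinations of $\mathbf B_h$. By (1), the level $h+1$ component of their product is
$$-v^{\lambda_{h+1}-\lambda_h-1}L_{h+1}1_\lambda.$$
So some structure constant is not positive.

**Failure in level $k$ for $0<h<k<n$.** Let $x=E_hE_{h+1}\cdots E_k1_\lambda$ and take $d\gg0$. The chain variety $Z$ of $x$ consists of the pairs $(P,Q)$ such that $Q_i\subset P_i$ has codimension one for $h\le i\le k$, and the other steps agree.

For $\Sigma\subset\{h,\dots,k-1\}$, let $Z_\Sigma\subset Z$ be given by $P_i\subset Q_{i+1}$ for all $i\in\Sigma$. This is the chain variety of a reordering $x_\Sigma$ of $x$, in which $E_{i+1}$ precedes $E_i$ exactly when $i\in\Sigma$. It is smooth and irreducible, of codimension $|\Sigma|$ in $Z$.

The space $P_h+Q_k$ equals $P_k$ if all the maps of lines
$$P_h/Q_h\to P_{h+1}/Q_{h+1}\to\dots\to P_k/Q_k$$
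are nonzero. Otherwise it equals $Q_k$. By inclusion–exclusion, $\phi_d(L_hxL_k)$ is a power of $v$ times
$$\mathbb 1_Z\,\mu_{P_h+Q_k}=\mathbb 1_Z\,\mu_{P_k}+\sum_{\Sigma\ne\emptyset}(-1)^{|\Sigma|}\,\mathbb 1_{Z_\Sigma}\,(\mu_{P_k}-\mu_{Q_k}).$$

Up to powers of $v$, the functions $\mathbb 1_{Z_\Sigma}\mu_{P_k}$ and $\mathbb 1_{Z_\Sigma}\mu_{Q_k}$ are indicators of distinct smooth irreducible closed invariant subvarieties. So, up to powers of $v$, they are distinct elements $C_\gamma$. They have level $k$, being multiples of $\phi_d(L_kx_\Sigma)$ and $\phi_d(x_\Sigma L_k)$.

The term $\mathbb 1_{Z_{\{h\}}}\mu_{P_k}$ has coefficient $-1$. Thus positivity fails in level $k$ for the product $L_h\cdot xL_k$.

The case $h>k$ follows by applying $t$, which permutes each $\mathbf B_l$ up to powers of $v$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

By Lemma 4 and Proposition 6, multiplication by $z_h$ is a bimodule isomorphism $\mathbf M_h\to z_h\mathbf M$. So $\mathbf B^+$ is a basis, and $b\mapsto b^+$ is a bimodule automorphism. It commutes with each component of $\rho$, because $\rho(L_h)=1\otimes L_h$ and $\rho(z_h)=1\otimes z_h$. Positivity of the module and comodule constants is then that of [FMZ]. This proves (b).

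Products of elements of $\mathbf B^+$ of different levels vanish. For $b,b'\in\mathbf B_h$,
$$b^+b'^+=z_hbb'=\sum_{b''\in\mathbf B_h}c_{b,b'}^{b''}\,b''^+.$$
So (a) follows from Theorem 2(b). If we keep $b^+=b$ in level $0$, the products involving level $0$ are given by the bimodule constants. These are also positive.

For (c), fix $h$. Put $I_0=\{h+1,\dots,n\}$, $\epsilon=\epsilon_{I_0}$ and $e=e_{I_0I_0}$. For $x\in\mathbf U$ define $\iota(x)\in\mathbf M_h$ by $\Psi(z_h\iota(x))=x\otimes e$. The map $\iota$ is injective, and it is multiplicative modulo levels greater than $h$.

**Lemma 11.** Up to powers of $v$, the map $\iota$ sends $\mathbf B_0$ into $\mathbf B_h$.

*Proof.* For $h=0$ we have $\iota=\mathrm{id}$, and for $h=n$ we have $\iota(x)=xL_n$. So assume $0<h<n$, and write $s=s_h$.

Let $F_{\mathbf j}$ and $E_{\mathbf i}$ be words in the $F$'s and the $E$'s. Suppose they contain $a'$ letters $F_h$ and $a$ letters $E_h$, respectively. We have $\pi(F_i)e=0=e\pi(E_i)$ and $\pi(K_i)e=v^{-\delta_{ih}}e$. Therefore
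$$\iota(F_{\mathbf j}E_{\mathbf i}1_{\mu-\epsilon})=v^aF_{\mathbf j}L_hE_{\mathbf i}1_\mu.\tag{8}$$

For $x\in1_{\lambda-\epsilon}\mathbf U1_{\mu-\epsilon}$ put $\tilde x=v^{s(\mu)}\iota(x)$. By (8), the map $x\mapsto\tilde x$ sends the words $F_{\mathbf j}E_{\mathbf i}1_{\mu-\epsilon}$ to normalized monomials. These words span over $\Bbbk$. By Proposition 6, the map therefore commutes with the bar involutions that fix $\mathbf B_0$ and $\mathbf B_h$.

We claim that it is also an isometry:
$$\tau_h(\tilde x\tilde y^t)=\tau_0(xy^t).\tag{9}$$

First, adding $\epsilon$ to a weight multiplies the value of $K_i$ by $v^{-\delta_{ih}}$. For the words above, $a-a'=s(\lambda)-s(\mu)$. So (3) and (8) give
$$\iota(y)^t=v^{2s(\lambda)-2s(\mu)}\iota(y^t).$$

Second, $\tau_0\big(1_\lambda F_{\mathbf j}\,(1_\lambda F_{\mathbf j'})^t\big)$ does not depend on $\lambda$; compare [Mc]. Indeed, by the multiplication formulas of [BLM], the image of $1_\lambda F_{\mathbf j}$ is a combination of elements $[A]$ with $A$ lower triangular. The coefficients depend only on the off-diagonal entries of $A$, and so does
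$$\lim_{p\to\infty}([A],[A])=\prod_{i\ne j}\prod_{m=1}^{a_{ij}}(1-v^{-2m})^{-1}.$$
By (3), for words of total weight zero this says that
$$\tau_0(F_{\mathbf j}E_{\mathbf i}1_{\lambda-\epsilon})=v^{-a}\tau_0(F_{\mathbf j}E_{\mathbf i}1_\lambda).$$
Combining this with (5) and (8) gives $\tau_h(\iota(u))=v^{-2s(\lambda)}\tau_0(u)$ for $u\in1_{\lambda-\epsilon}\mathbf U1_{\lambda-\epsilon}$. Therefore
$$\tau_h(\tilde x\tilde y^t)=v^{2s(\lambda)}\tau_h(\iota(xy^t))=\tau_0(xy^t),$$
which is (9).

Now let $b\in\mathbf B_0$. The element $\tilde b$ has bar-invariant coefficients in $\mathcal A$. By (4) and (9), its norm lies in $1+v^{-1}\mathbb Z[[v^{-1}]]$. The basis $\mathbf B_h$ is almost orthonormal by (4) and (6). Comparing top coefficients gives $\tilde b\in\pm\mathbf B_h$.

By injectivity, distinct $b$ give distinct basis elements. Each $b$ occurs, with a nonzero positive coefficient, in some word $F_{\mathbf j}E_{\mathbf i}1_{\mu-\epsilon}$. The image of this word has positive coefficients, so the sign is $+$. ∎

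Identify $z_h\mathbf M$ with $\mathbf A=\mathbf U\otimes\operatorname{End}(W_{n-h})$. It has the basis $z_h\mathbf B_h$, whose structure constants are positive. Let $J\subset\mathbf U$ be an ideal spanned by a subset of $\mathbf B_0$. We claim that $J\otimes\operatorname{End}(W_{n-h})$ is spanned by a subset of $z_h\mathbf B_h$.

By Lemma 11, $J\otimes e$ is spanned by basis elements. The ideal it generates is $J\otimes\operatorname{End}(W_{n-h})$, which is therefore spanned by elements $m\ge0$.

Suppose a basis element $b^+$ occurs in such an $m$. Then $v^ab^+\le m$ for some $a$. For $y_1\in(1\otimes e)\mathbf A$ and $y_2\in\mathbf A(1\otimes e)$ with $y_1,y_2\ge0$, we get
$$0\le v^ay_1b^+y_2\le y_1my_2\in J\otimes e.$$
Hence $y_1b^+y_2\in J\otimes e$.

Each $1_\lambda\otimes e$ is $\ge0$ by Lemma 11. So such elements $y_1$ and $y_2$ span $(1\otimes e)\mathbf A$ and $\mathbf A(1\otimes e)$. Thus every matrix entry of $b^+$ lies in $J$, which proves the claim.

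Each ideal $J_{d-r}$ is spanned by a subset of $\mathbf B_0$ ([Lu, §29.2]; see also [SV]). By (2) and the claim, $\ker\phi_d$ is spanned by a subset of $\mathbf B^+$. Since $\phi_d$ is surjective, (c) follows. ∎
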